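\documentclass[10pt,aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\id}{\mathrm{r}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{Photon-pair generation beyond the Raman limit of non-instantaneous four-wave mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far Raman scattering limits photon-pair sources based on spontaneous four-wave mixing, working to all orders in the nonlinear phase shift $\Phi$ of an undepleted pump. From an exact expression for the joint amplitude, we derive a bound on the coincidence-to-accidental ratio that holds for any pump shape, dispersion, loss, filtering and number of stages. For small $\Phi$ it reduces to the known Raman limit of a narrowband fiber source. For large $\Phi$ it grows as $\Phi^2$, and we show that a two-stage interferometer attains this growth, with the optimal prefactor in the narrowband case. For any pump pulse and any temperature, the lossless interferometer also delivers a pair of modes whose state approaches a pure two-mode squeezed vacuum. The excess noise falls as $1/\Phi$, which is shown to be the best possible order, and the purity of the heralded photon, with Raman contamination included, tends to unity. Within this model, Raman scattering therefore sets the nonlinear phase needed to reach a given pair quality, but places no ceiling on that quality.
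\end{abstract}

\maketitle

\section{Introduction}

Photon pairs, and the single photons heralded from them, are basic resources for quantum communication and optical quantum computing~\cite{Knill2001}. Spontaneous four-wave mixing (SpFWM) generates such pairs directly in a guided mode and gives considerable control over their spectra~\cite{GarayPalmett2023}. In glass, however, part of the nonlinearity is carried by molecular vibrations. The response is then delayed, and spontaneous Raman scattering adds unpaired photons to both output channels.

Lin, Yaman and Agrawal quantified the resulting limit on the pair correlation~\cite{Lin2006,Lin2007}. When the pump power is lowered to suppress multiple pairs, the coincidence-to-accidental ratio (CAR) saturates at a value set by the material response and the temperature. Related limits are known for squeezing and parametric amplification with a continuous pump~\cite{Shapiro1995,Voss2006}. The established remedies change the parameters that enter this value. One may cool the fiber~\cite{Takesue2005}, move the photons away from the Raman band~\cite{Rarity2005}, use another polarization~\cite{Lin2006}, or replace the glass by a noble gas~\cite{Cordier2020}.

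For pulsed pumps, Koefoed, Christensen and Rottwitt derived the joint amplitude of the pairs in a medium with a delayed response and showed that the delay alters their spectral correlations~\cite{Koefoed2017}; see also Ref.~\cite{Koefoed2019}. Their amplitude is of first order in the scattering, and their purity leaves out contamination by Raman photons. The theory of pulsed sources has since been developed for high gain~\cite{Quesada2022}, and multi-stage interferometers have been used to shape the joint spectrum~\cite{Cui2020}, with the fibers still cooled to control Raman noise~\cite{Li2020}. To our knowledge it has remained open what pair quality can be reached at a given response and temperature when the design of the source is left free.

In this work, we extend the joint amplitude of Ref.~\cite{Koefoed2017} to all orders and use it to bound the performance of every copolarized traveling-wave source. The bound shows that the limit of Refs.~\cite{Lin2006,Lin2007} cannot be exceeded at first order, however the source is shaped. We then solve exactly a two-stage source that exceeds this limit by an arbitrarily large factor and is asymptotically optimal. Its layout is that of the feedforward squeezer of Filip, Marek and Andersen~\cite{Filip2005}, in the all-optical form based on Ref.~\cite{Ralph1999} and demonstrated with $\chi^{(2)}$ waveguides by Yamashima \textit{et al.}~\cite{Yamashima2024}. Electronic feedforward has also been used to purify squeezed light~\cite{Glockl2006}. The new results here are the general bounds, and the finding that this layout reaches them when both of its stages are themselves Raman-noisy Kerr waveguides.

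\section{Theory}

We consider a classical undepleted pump $A_\p(z,t)$, a signal ($\s$) on its Stokes side and an idler ($\id$) on its anti-Stokes side. The fields are copolarized and occupy separate bands, and all envelopes are referred to the pump carrier. The nonlinear response has the spectrum
\begin{equation}
R(\nu) = 1-f_\mathrm{R}+f_\mathrm{R}\chi_\mathrm{R}(\nu) = R'(\nu)+\rmi R''(\nu),
\end{equation}
where $f_\mathrm{R}$ is the Raman fraction and $\chi_\mathrm{R}$ the Raman susceptibility. The phonon frequencies $\nu$ that connect the pump to the sidebands are taken to lie in a closed, bounded interval $I$ of positive frequencies, on which $R$ is continuous and $R''>0$. Functions of $\nu$ act on functions of time as Fourier multipliers that vanish outside $I$.

Linearizing the quantum propagation equation~\cite{Boivin1994,Voss2006} about the pump, with a common nonlinear coefficient $\gamma$, gives
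\begin{subequations}
\label{eq:model}
\begin{align}
\partial_z\hat a_\id &= \rmi H_\id\hat a_\id+\rmi\sqrt\gamma A_\p(R\hat L+\hat m),\\
\partial_z\hat a_\s^\dagger &= -\rmi H_\s^*\hat a_\s^\dagger-\rmi\sqrt\gamma A_\p^*(R\hat L+\hat m),
\end{align}
\end{subequations}
where $\hat L=\sqrt\gamma(A_\p^*\hat a_\id+A_\p\hat a_\s^\dagger)$ is the positive-frequency part of the intensity beat. The Hermitian operators $H_j(z)$ contain the dispersion and the index change induced by the pump intensity. The term $R\hat L$ contains pair generation, stimulated Raman scattering and the rest of the cross-phase modulation. The phonon noise $\hat m$ is thermal and Gaussian, and is delta-correlated in $z$ and $\nu$. Its normally and antinormally ordered spectra are, respectively,
\begin{equation}
k_\id = 2R''n, \qquad k_\s = 2R''(n+1),
\end{equation}
where $n(\nu)>0$ is the thermal phonon number.

By a \textit{source} we mean any arrangement, without feedback, of such waveguides and of passive linear elements that act separately on the signal and idler bands. The pump may be arbitrary in each waveguide, and all sideband inputs are in vacuum. Losses and filters are included as couplings to further vacuum modes. We place the waveguides in causal order and use the accumulated nonlinear phase as the coordinate,
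\begin{equation}
\ud\phi=\gamma P_\p(z)\ud z, \qquad \Phi=\int\gamma P_\p(z)\ud z,
\end{equation}
where $P_\p(z)=\sup_t|A_\p(z,t)|^2$ and the integral covers all waveguides.

All passive evolution is unitary and can be removed by passing to an interaction picture. With $\hat v=(\hat a_\id,\hat a_\s^\dagger)^\mathrm{T}$ and $\sigma=\mathrm{diag}(1,-1)$, every source then obeys
\begin{equation}
\label{eq:general}
\partial_\phi\hat v=\rmi\sigma c\,(Rc^\dagger\hat v+\hat m), \qquad c=\begin{pmatrix}c_\id\\ c_\s\end{pmatrix},
\end{equation}
where $\hat m$ has been rescaled to be delta-correlated in $\phi$. The operators $c_\id(\phi)$ and $c_\s(\phi)$ multiply a function with spectrum in $I$ by $A_\p/\sqrt{P_\p}$ and $A_\p^*/\sqrt{P_\p}$, respectively, and then apply a unitary. The whole design of the source is contained in them, and our bounds use only that
\begin{equation}
\label{eq:contraction}
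\norm{c_\id}\le1, \qquad \norm{c_\s}\le 1.
\end{equation}

\subsection{Joint amplitude to all orders}

Choose one normalized output mode in each band, $\hat b_\id=f_\id^\dagger\hat a_\id$ and $\hat b_\s^\dagger=f_\s^\dagger\hat a_\s^\dagger$. Here $f^\dagger g$ stands for $\int\ud t\,f^*g$, summed over output ports. Equation~\eqref{eq:general} is linear and does not couple $\hat v$ to its adjoint. The state of the two modes is therefore Gaussian and is fixed by
\begin{equation}
N_j=\mean{\hat b_j^\dagger\hat b_j}, \qquad M=\mean{\hat b_\id\hat b_\s},
\end{equation}
where $M$ is the joint amplitude projected onto the two modes.

We find these moments by propagating the modes backwards, as in Ref.~\cite{Lai1995}. Let $x=(x_\id,x_\s)^\mathrm{T}$ solve
\begin{equation}
\label{eq:adjoint}
\partial_\phi x=\rmi cR^\dagger w_x, \qquad w_x=c^\dagger\sigma x,
\end{equation}
with $x(\Phi)=(f_\id,0)^\mathrm{T}$, and let $y$ solve the same equation with $y(\Phi)=(0,f_\s)^\mathrm{T}$. In Appendix~\ref{app:amplitude} we obtain
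\begin{subequations}
\label{eq:N}
\begin{align}
N_\id&=\norm{x_\s(0)}^2+\rho_\id, & \rho_\id&=\int_0^\Phi\!\ud\phi\,w_x^\dagger k_\id w_x,\\
N_\s&=\norm{y_\id(0)}^2+\rho_\s, & \rho_\s&=\int_0^\Phi\!\ud\phi\,w_y^\dagger k_\s w_y,
\end{align}
\end{subequations}
where $\rho_j$ counts the photons that originate from phonon noise, and
\begin{align}
\label{eq:M}
M=-\rmi\int_0^\Phi\ud\phi\,\big[&w_x^\dagger\W w_y-w_x^\dagger Rc_\id^\dagger y_\id\notag\\
&+x_\s^\dagger c_\s R^\dagger w_y\big].
\end{align}
The kernel in the first term is
\begin{equation}
\W=R'+\rmi\W'', \qquad \W''=(2n+1)R''.
\end{equation}

To first order in $\Phi$, the vectors $x$ and $y$ keep their final values. The last two terms then vanish, and $M=\rmi\int\ud\phi\,f_\id^\dagger c_\id\W c_\s^\dagger f_\s$. Up to phase-modulation factors, which are of higher order, this is the joint amplitude of Ref.~\cite{Koefoed2017}, with the same temperature-dependent kernel. The last two terms of Eq.~\eqref{eq:M} describe light that is generated at one position and scattered again at another. They are what allows the Raman limit to be passed.

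\subsection{Bound on the photon statistics}

For a Gaussian state of this form, the mean product of the two photon numbers is $N_\id N_\s+|M|^2$. The ratio of true to accidental coincidences is thus
\begin{equation}
\CAR=\frac{|M|^2}{N_\id N_\s}.
\end{equation}
We define three constants that depend only on the material, the band and the temperature,
\begin{equation}
\Lambda=\max_{I}\frac{|\W|}{\sqrt{k_\id k_\s}}, \qquad \mu_j=\max_{I}\frac{|R|^2}{k_j}, \quad j=\id,\s.
\end{equation}
Our first main result, proved in Appendix~\ref{app:bounds}, is that every source and every choice of output modes satisfies
\begin{equation}
\label{eq:bound}
\CAR\le\Big(\Lambda+\frac\Phi2\sqrt{\mu_\id\mu_\s}\Big)^2+\frac\Phi4(\mu_\id+\mu_\s).
\end{equation}
The same bound holds for detectors that collect many modes.

When $R$ and $n$ are constant on $I$, which we call the narrowband case, the right-hand side tends for $\Phi\to0$ to
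\begin{equation}
\label{eq:CAR0}
\CAR_0=\frac{|\W|^2}{k_\id k_\s}=\frac{R'^2+(2n+1)^2R''^2}{4R''^2n(n+1)}.
\end{equation}
This is the low-power Raman limit of a uniform fiber~\cite{Lin2006,Lin2007}. For a general band, $\Lambda^2$ is the largest value of $\CAR_0$ on $I$. At first order, pulse shaping, dispersion engineering and multi-stage interference therefore cannot improve on a narrowband source operated at the best detuning in the band. The bound does leave room for growth with $\Phi$, and we next show that this growth can be realized.

\section{Two-stage source}

\subsection{Interferometer and its joint state}

The source contains two identical waveguides without dispersion or loss, each with nonlinear phase $\Phi/2$. The pump shape $\alpha(t)=|A_\p|/\sqrt{P_\p}$ is arbitrary and does not change on propagation. We refer the sidebands to the local pump phase, which removes $H_j$ from Eqs.~\eqref{eq:model} and gives $c=\q\alpha$ with $\q=(1,1)^\mathrm{T}$. Since $\q^\mathrm{T}\sigma\q=0$, the beat $\q^\mathrm{T}\hat v$ is conserved, and stage $l=1,2$ acts exactly as
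\begin{equation}
\label{eq:stage}
\hat v\to\T\hat v+\rmi\sigma\q\,\hat\xi_l, \qquad
\T=\begin{pmatrix}1+\rmi G&\rmi G\\-\rmi G&1-\rmi G\end{pmatrix}.
\end{equation}
Here $G=(\Phi/2)\,\alpha R\alpha$ is an operator on functions of time, and $\hat\xi_l=\alpha\int\ud\phi\,\hat m$ is the noise collected in the stage. Equation~\eqref{eq:stage} is the pulsed form of a known solution~\cite{Boivin1994,Voss2006}. Its useful feature is that the noise is not amplified within the stage, so the Raman photon number grows as $\Phi$ while the parametric photon number grows as $\Phi^2$.

After the first stage, the sidebands pass a loss element of power transmission $\eta$, and we call the resulting field $\hat v_1$. It is mixed with a vacuum field $\hat d$ on a beam splitter with amplitudes $C=\cos\kappa$ and $S=\sin\kappa$, where $0<\kappa\le\pi/2$. The pump is routed around these elements. One output is shifted in phase by $-\psi/2$ relative to the pump and enters the second stage, while the other bypasses it. At the ends of the two arms the fields are
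\begin{subequations}
\label{eq:arms}
\begin{align}
\hat v_2&=\T\Sigma\,(C\hat v_1+S\hat d)+\rmi\sigma\q\,\hat\xi_2,\\
\hat d_2&=C\hat d-S\hat v_1,
\end{align}
\end{subequations}
with $\Sigma=\exp(-\rmi\sigma\psi/2)$. Finally, a temporal mode $g$ of the first arm is combined with a temporal mode $f$ of the second,
\begin{subequations}
\label{eq:output}
\begin{align}
\hat b&=(\hat b_\id,\hat b_\s^\dagger)^\mathrm{T}=g^\dagger\hat v_2+f^\dagger\hat d_2,\\
g&=\epsilon h, \qquad f=\epsilon\cot\kappa\,D^\dagger h,\\
D&=2\cos(\psi/2)+2G\sin(\psi/2).
\end{align}
\end{subequations}
The function $h$ is any normalized mode for which $\alpha h$ has spectral weight in $I$, and $\epsilon>0$ is fixed by $\norm{f}^2+\norm{g}^2=1$.

This choice of $f$ makes the bright light of the first stage, together with its Raman noise, interfere destructively at the output. The reason is the identity
\begin{equation}
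\label{eq:CH}
\T\Sigma-D=-\Sigma^{-1}\T^{-1},
\end{equation}
by which the sum of the two paths undoes the first stage.

We write $\bar Q=(\alpha h)^\dagger Q(\alpha h)$ for the weighted average of a spectrum $Q$, and define
\begin{equation}
p=\frac\Phi2\norm{\alpha R^\dagger\alpha h}^2>0, \qquad \tau=\eta\cos^2\kappa .
\end{equation}
The moments, calculated in Appendix~\ref{app:source}, are
\begin{subequations}
\label{eq:moments}
\begin{align}
N_j&=\frac{\epsilon^2\Phi}{2}\big[(1-\tau)p+(1+\tau)\bar k_j\big],\\
M&=\frac{\rmi\epsilon^2\Phi}{2}\big[\bar\W+\rmi p+\tau\e^{\rmi\psi}(\bar\W-\rmi p)\big].
\end{align}
\end{subequations}
They hold for every gain, pulse shape and response function. Choosing $\psi$ so that the two contributions to $M$ are in phase gives
\begin{equation}
\label{eq:CAR2}
\CAR=\frac{\big(|\bar\W+\rmi p|+\tau|\bar\W-\rmi p|\big)^2}{\prod_{j=\id,\s}\big[(1-\tau)p+(1+\tau)\bar k_j\big]}.
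\end{equation}

The case $\tau=0$ is equivalent to a single stage, whose CAR falls to unity at large $\Phi$. For $\tau\to1$, the terms proportional to $p$ disappear from the denominator, and the CAR is at least $p^2/(\bar k_\id\bar k_\s)$. The $\Phi^2$ growth allowed by Eq.~\eqref{eq:bound} is thus attained for every pump pulse. At fixed $\tau<1$, the CAR tends for $\Phi\to\infty$ to $(1+\tau)^2/(1-\tau)^2$, which depends on neither the Raman response nor the temperature.

\subsection{Photon statistics in the narrowband limit}

In the narrowband case we take a continuous pump, $\alpha=1$, and a mode $h$ with spectrum in $I$. The bars can then be dropped, and $p=|R|^2\Phi/2$. The modes $f$ and $g$ are proportional, so the arms are combined by a beam splitter with a suitable phase for each band.

Let $\CAR_\mathrm{max}(\Phi)$ be the supremum of the CAR over all sources with nonlinear phase $\Phi$. Taking $\eta=1$ and $\kappa\to0$ in Eq.~\eqref{eq:CAR2}, and comparing with Eq.~\eqref{eq:bound}, we find
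\begin{align}
\label{eq:sandwich}
\tfrac14\big(|\W+\rmi p|+|\W-\rmi p|\big)^2&\le k_\id k_\s\,\CAR_\mathrm{max}\notag\\
&\le(|\W|+p)^2+p\W''.
\end{align}
As with $\CAR_0$, the lower value is approached at vanishing pair rate. By the triangle inequality, the left-hand side is at least $\max(|\W|^2,p^2)$, and it is strictly larger than $|\W|^2$ when $R'\ne0$. In that case the limit Eq.~\eqref{eq:CAR0} is exceeded for every $\Phi>0$. Since $\W''\le|\W|$, the two sides of Eq.~\eqref{eq:sandwich} never differ by more than a factor of five, and their ratio tends to one for both small and large $\Phi$. This gives our second main result,
\begin{equation}
\label{eq:sharp}
\CAR_\mathrm{max}=\frac{|R|^4\,\Phi^2}{16R''^2n(n+1)}\big[1+\mathcal O(\Phi^{-1})\big].
\end{equation}
Two stages are therefore asymptotically optimal, and no further stages or pulse shaping can improve the prefactor. When $\W''\ll|R'|$, the left-hand side of Eq.~\eqref{eq:sandwich} improves on $\CAR_0$ by a factor close to $1+(R'\Phi/2)^2$.

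As an illustration, take $R=1+0.02\rmi$ and $n=3$, the phonon number at $1.8$~THz and $300$~K. Equation~\eqref{eq:CAR0} gives $\CAR_0\approx53$. For $\Phi=10$, the two-stage source approaches $1.4\times10^3$, and no source can exceed about $1.9\times10^3$. Substitution in Eq.~\eqref{eq:CAR2} gives about $360$ for $\tau=0.95$ and $160$ for $\tau=0.9$, and the advantage is lost near $\tau=0.8$. For $\tau=0.95$ and $\eta=1$, the pair probability per mode is $|M|^2\approx6\times10^{-4}$.

\subsection{Impact of Raman scattering on photon purity}

We now turn to the full state at finite brightness. An ideal pair source emits a two-mode squeezed vacuum with some squeezing parameter $\zeta>0$. This is the vacuum state of the operators
\begin{equation}
\label{eq:Bogoliubov}
\begin{pmatrix}\hat B_\id\\ \hat B_\s^\dagger\end{pmatrix}=\Z\,\hat b, \qquad
\Z=\begin{pmatrix}\cosh\zeta&\sinh\zeta\\ \sinh\zeta&\cosh\zeta\end{pmatrix}.
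\end{equation}
We measure the departure from it by the excess photon number
\begin{equation}
\N=\mean{\hat B_\id^\dagger\hat B_\id+\hat B_\s^\dagger\hat B_\s}.
\end{equation}
The averaged operator has nonnegative integer eigenvalues and vanishes only on the ideal state, so the fidelity is at least $1-\N$.

For $\eta=1$, $\psi=\pi$ and $\cos\kappa=\e^{-\zeta}$, the two-stage source has (see Appendix~\ref{app:source})
\begin{equation}
\label{eq:excess}
\N\le\frac{\bar\W''\sinh2\zeta}{p}+\frac{(\e^{2\zeta}-1)\sinh^2\zeta}{\Phi p}.
\end{equation}
Since $p$ is proportional to $\Phi$, the excess noise vanishes as $1/\Phi$ for any pulse, response and temperature. Conversely, we show in Appendix~\ref{app:bounds} that every sequence of sources with $\Phi\to\infty$ obeys
\begin{equation}
\label{eq:excess_bound}
\liminf\Phi\N\ge\frac{2}{\mu_\id}\Big(\sqrt{\e^{2\zeta}-1}-\sinh\zeta\Big)^2>0 .
\end{equation}
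The order $1/\Phi$ is thus optimal, which is our third main result. In the narrowband case, the ratio of the leading coefficients in Eqs.~\eqref{eq:excess} and \eqref{eq:excess_bound} is
\begin{equation}
\Big(1+\frac1{2n}\Big)\frac{2(2-S^2)}{(2-S)^2}.
\end{equation}
The second factor rises from $1$ to $2$ as $\zeta$ goes from zero to infinity.

Suppose that the idler is heralded by counting exactly one photon in the signal mode. In the ideal state this occurs with probability $p_1=\tanh^2\zeta/\cosh^2\zeta$. The trace distance to that state is at most $\sqrt\N$, so the actual probability is at least $p_1-\sqrt\N$. The ideal state is orthogonal to all states with unequal photon numbers, so these have total probability at most $\N$. The purity $P$ of the heralded state is at least the square of its one-photon weight, and hence
\begin{equation}
\label{eq:purity}
P\ge\Big(1-\frac{\N}{p_1-\sqrt\N}\Big)^2=1-\mathcal O(\Phi^{-1})
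\end{equation}
whenever $\N+\sqrt\N<p_1$. This includes the choice $\sinh\zeta=1$, where $p_1$ takes its largest value $1/4$.

The purity in Eq.~\eqref{eq:purity} refers to the selected output mode, and so differs from the pre-filtering purity studied in Ref.~\cite{Koefoed2017}. It counts as errors both the Raman photons and any heralded photons rejected by the selection. For short pulses, the selection in Eq.~\eqref{eq:output} calls for an element that resolves temporal modes~\cite{Eckstein2011}, which we have taken to be ideal.

\section{Conclusion}

We have extended the joint amplitude for SpFWM with a delayed response to all orders in the nonlinear phase, and have used it to bound the CAR and the excess noise of all copolarized traveling-wave sources. The familiar Raman limit was found to be the small-$\Phi$ value of a bound that grows as $\Phi^2$. A two-stage interferometer attains this growth for every pump pulse, with the optimal prefactor in the narrowband case. It also approaches a pure pair state at the optimal order $1/\Phi$, without cooling and without leaving the Raman band.

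These are results about the linearized model in Eqs.~\eqref{eq:model}. The bounds allow arbitrary dispersion and loss, whereas the construction assumes stages that are free of both and an accurately balanced interferometer. The internal sidebands are bright, with of order $\Phi^4$ photons per mode after the second stage, so the pump must be strong enough to remain undepleted. The use of a common $\gamma$ also requires $\Phi$ to be small compared with the ratio of the pump frequency to the detuning. According to Eq.~\eqref{eq:CAR2}, loss between the stages takes over from Raman scattering as the limit on the CAR. The exact optimum at intermediate $\Phi$ remains undetermined within the range given by Eq.~\eqref{eq:sandwich}.

\appendix

\section{Derivation of the exact moments}
\label{app:amplitude}

Equation~\eqref{eq:adjoint} gives $\partial_\phi x^\dagger=-\rmi w_x^\dagger Rc^\dagger$ and $x^\dagger\sigma c=w_x^\dagger$. Together with Eq.~\eqref{eq:general}, this yields $\partial_\phi(x^\dagger\hat v)=\rmi w_x^\dagger\hat m$, and likewise for $y$. Therefore
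\begin{subequations}
\begin{align}
\hat b_\id&=x(0)^\dagger\hat v(0)+\rmi\int_0^\Phi\ud\phi\,w_x^\dagger\hat m,\\
\hat b_\s^\dagger&=y(0)^\dagger\hat v(0)+\rmi\int_0^\Phi\ud\phi\,w_y^\dagger\hat m .
\end{align}
\end{subequations}
The input is in vacuum and is independent of the phonons. Taking expectation values gives Eqs.~\eqref{eq:N} and
\begin{equation}
\label{eq:Mraw}
M=x_\id(0)^\dagger y_\id(0)+\int_0^\Phi\ud\phi\,w_x^\dagger k_\s w_y .
\end{equation}
From Eq.~\eqref{eq:adjoint} and $c_\id^\dagger x_\id=w_x+c_\s^\dagger x_\s$, we have
\begin{align}
\label{eq:overlap}
\partial_\phi(x_\id^\dagger y_\id)=\rmi\big[&w_x^\dagger R^\dagger w_y-w_x^\dagger Rc_\id^\dagger y_\id\notag\\
&+x_\s^\dagger c_\s R^\dagger w_y\big].
\end{align}
We integrate this equation using $y_\id(\Phi)=0$ and insert the result in Eq.~\eqref{eq:Mraw}. Equation~\eqref{eq:M} then follows from
\begin{equation}
\label{eq:Widentity}
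\rmi R^\dagger-k_\s=\rmi R'-(2n+1)R''=\rmi\W .
\end{equation}
Equation~\eqref{eq:overlap} holds for any final values of $x$ and $y$. So do Eqs.~\eqref{eq:N}, with $\hat b_\id$ and $\hat b_\s^\dagger$ replaced by $x(\Phi)^\dagger\hat v(\Phi)$ and $y(\Phi)^\dagger\hat v(\Phi)$.

\section{Derivation of the bounds}
\label{app:bounds}

\subsection{An inequality for the rescattering terms}

Define $X=\norm{x_\s}$, $Y=\norm{y_\id}$, $u_x=\norm{R^\dagger w_x}$ and $u_y=\norm{R^\dagger w_y}$. By Eqs.~\eqref{eq:contraction} and \eqref{eq:adjoint}, $|\partial_\phi X|\le u_x$ and $|\partial_\phi Y|\le u_y$ almost everywhere. The integral of the last two terms in Eq.~\eqref{eq:M}, or in Eq.~\eqref{eq:overlap}, has modulus at most
\begin{equation}
J=\int_0^\Phi\ud\phi\,(u_xY+u_yX).
\end{equation}
Let $\ell_x=\int_0^\Phi u_x\ud\phi$ and $\ell_y=\int_0^\Phi u_y\ud\phi$. The Cauchy--Schwarz inequality and the definition of $\mu_j$ give
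\begin{equation}
\label{eq:lengths}
\ell_x^2\le\Phi\mu_\id\rho_\id, \qquad \ell_y^2\le\Phi\mu_\s\rho_\s .
\end{equation}
We denote values at $\phi=0$ and $\phi=\Phi$ by subscripts $0$ and $1$, and set $\delta_X=X_1-X_0$ and $\delta_Y=Y_1-Y_0$. We claim that
\begin{align}
\label{eq:lemma}
2J\le{}&\ell_x\ell_y+\ell_x(Y_0+Y_1)\notag\\
&+\ell_y(X_0+X_1)-\delta_X\delta_Y .
\end{align}

To prove this, introduce
\begin{equation}
U(\phi)=\int_0^\phi u_x\ud\phi'-\tfrac12(\ell_x+\delta_X),
\end{equation}
and define $V$ in the same way from $u_y$, $\ell_y$ and $\delta_Y$. Bounding $X$ from both ends of the interval gives
\begin{align}
X(\phi)&\le\min\Big\{X_0+\int_0^\phi u_x\ud\phi',\;X_1+\int_\phi^\Phi u_x\ud\phi'\Big\}\notag\\
&=\tfrac12(\ell_x+X_0+X_1)-|U(\phi)|,
\end{align}
and similarly for $Y$. Hence
\begin{align}
\label{eq:Jstep}
J\le{}&\tfrac12\ell_x(\ell_y+Y_0+Y_1)+\tfrac12\ell_y(\ell_x+X_0+X_1)\notag\\
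&-\int_0^\Phi\ud\phi\,(u_x|V|+u_y|U|).
\end{align}
The last integrand is at least $|\partial_\phi(UV)|$. Since $|\delta_X|\le\ell_x$, we have $U_0=-(\ell_x+\delta_X)/2\le0$ and $U_1=(\ell_x-\delta_X)/2\ge0$, so $UV$ vanishes somewhere in $[0,\Phi]$. Its total variation is therefore at least
\begin{equation}
U_0V_0+U_1V_1=\tfrac12(\ell_x\ell_y+\delta_X\delta_Y).
\end{equation}
Inserting this in Eq.~\eqref{eq:Jstep} proves Eq.~\eqref{eq:lemma}.

\subsection{Coincidence-to-accidental ratio}

By the Cauchy--Schwarz inequality in $\nu$ and $\phi$, the first term of Eq.~\eqref{eq:M} has modulus at most $\Lambda\sqrt{\rho_\id\rho_\s}$. In the present case $X_1=Y_1=0$, so $\delta_X\delta_Y\ge0$ and this term can be dropped from Eq.~\eqref{eq:lemma}. With Eq.~\eqref{eq:lengths} we obtain
\begin{align}
|M|\le{}&\Big(\Lambda+\frac\Phi2\sqrt{\mu_\id\mu_\s}\Big)\sqrt{\rho_\id\rho_\s}\notag\\
&+\tfrac12\sqrt{\Phi\mu_\id}\,\sqrt{\rho_\id}\,Y_0+\tfrac12\sqrt{\Phi\mu_\s}\,\sqrt{\rho_\s}\,X_0 .
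\end{align}
Let $\mathcal B$ be the right-hand side of Eq.~\eqref{eq:bound}. A further use of the Cauchy--Schwarz inequality gives
\begin{equation}
|M|^2\le\mathcal B\,(\rho_\id\rho_\s+\rho_\id Y_0^2+\rho_\s X_0^2)\le\mathcal BN_\id N_\s,
\end{equation}
because $N_\id=\rho_\id+X_0^2$ and $N_\s=\rho_\s+Y_0^2$. This is Eq.~\eqref{eq:bound}.

For multimode detection, choose orthonormal bases of the detected idler and signal modes. The true coincidences are $\sum_{ab}|M_{ab}|^2$ and the accidental ones are $\sum_{ab}N_{\id a}N_{\s b}$, so the bound follows term by term.

\subsection{Excess photon number}

Write $s=\sinh\zeta$, and take the final values $x(\Phi)=(f_\id\cosh\zeta,\,sf_\s)^\mathrm{T}$ and $y(\Phi)=(sf_\id,\,f_\s\cosh\zeta)^\mathrm{T}$, which represent $\hat B_\id$ and $\hat B_\s^\dagger$. Then $X_1=Y_1=s$, and Eqs.~\eqref{eq:N} give
\begin{equation}
\N=X_0^2+Y_0^2+\rho_\id+\rho_\s .
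\end{equation}
Since $\mu_\s\le\mu_\id$, Eq.~\eqref{eq:lengths} implies
\begin{equation}
\label{eq:lengthsum}
\ell_x^2+\ell_y^2\le\mu_\id\Phi\N .
\end{equation}
It is enough to consider sequences along which $\Phi\N$ is bounded. Along them, $\ell_x$ and $\ell_y$ are bounded, while $X_0$, $Y_0$, $\rho_\id$ and $\rho_\s$ tend to zero.

We integrate Eq.~\eqref{eq:overlap}, using $|R|\le|\W|$ and $\norm{x_\id(0)}\le\cosh\zeta+\ell_x$, to find
\begin{equation}
s\cosh\zeta\le(\cosh\zeta+\ell_x)Y_0+\Lambda\sqrt{\rho_\id\rho_\s}+J .
\end{equation}
The first two terms on the right tend to zero, and Eq.~\eqref{eq:lemma} gives $2J\le\ell_x\ell_y+s(\ell_x+\ell_y)-s^2+o(1)$. Since $2s\cosh\zeta+2s^2=\e^{2\zeta}-1$, it follows that
\begin{equation}
(\ell_x+s)(\ell_y+s)\ge\e^{2\zeta}-1-o(1).
\end{equation}
The inequality between arithmetic and geometric means then gives $(\ell_x+\ell_y)/2\ge\sqrt{\e^{2\zeta}-1}-s-o(1)$. Combining this with $\ell_x^2+\ell_y^2\ge(\ell_x+\ell_y)^2/2$ and Eq.~\eqref{eq:lengthsum} proves Eq.~\eqref{eq:excess_bound}.

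\section{Output of the two-stage source}
\label{app:source}

\subsection{Moments}

Write $\T=1+\rmi G\E$ with $\E=\sigma\q\q^\mathrm{T}$. This matrix satisfies $\E^2=0$, $\E\sigma\q=0$ and $\E\sigma+\sigma\E=2$. Thus $\T^{-1}=1-\rmi G\E$, and with $\Sigma=\cos(\psi/2)-\rmi\sigma\sin(\psi/2)$ we get
\begin{align}
\T\Sigma+\Sigma^{-1}\T^{-1}&=2\cos\tfrac\psi2+G\sin\tfrac\psi2\,(\E\sigma+\sigma\E)\notag\\
&=D,
\end{align}
which is Eq.~\eqref{eq:CH}.

Let $\hat v_0$ be the vacuum input of the first stage and $\hat l$ the vacuum field admitted by the loss, so that
\begin{equation}
\hat v_1=\sqrt\eta\,(\T\hat v_0+\rmi\sigma\q\,\hat\xi_1)+\sqrt{1-\eta}\;\hat l .
\end{equation}
In Eqs.~\eqref{eq:arms} and \eqref{eq:output}, the total coefficient of $\hat v_1$ is $Cg^\dagger(\T\Sigma-D)=-Cg^\dagger\Sigma^{-1}\T^{-1}$. Using $\T^{-1}\sigma\q=\sigma\q$, we obtain
\begin{align}
\label{eq:b}
\hat b=g^\dagger\big[&\F\hat d-\sqrt\tau\,\Sigma^{-1}(\hat v_0+\rmi\sigma\q\,\hat\xi_1)+\rmi\sigma\q\,\hat\xi_2\notag\\
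&-C\sqrt{1-\eta}\;\Sigma^{-1}\T^{-1}\hat l\,\big],
\end{align}
where $\F=S\,\T\Sigma+(C^2/S)D$. The entries of $\F$ that we need are
\begin{subequations}
\begin{align}
\F_{\id\id}&=S^{-1}\e^{-\rmi\psi/2}\big[1+\rmi G+C^2\e^{\rmi\psi}(1-\rmi G)\big],\\
\F_{\id\s}&=\rmi S\e^{\rmi\psi/2}G, \qquad \F_{\s\id}=-\rmi S\e^{-\rmi\psi/2}G .
\end{align}
\end{subequations}
The five inputs in Eq.~\eqref{eq:b} are independent. The field $\hat v_0$ has a diagonal coefficient and so contributes to neither $N_j$ nor $M$.

The contributions of $\hat d$ and $\hat l$ to either photon number are $S^2\norm{G^\dagger g}^2$ and $C^2(1-\eta)\norm{G^\dagger g}^2$. Their sum is $(1-\tau)\norm{G^\dagger g}^2$, where $\norm{G^\dagger g}^2=\epsilon^2\Phi p/2$. The two phonon terms add $(1+\tau)\epsilon^2\Phi\bar k_j/2$. This gives $N_j$ in Eqs.~\eqref{eq:moments}.

The contributions to $M$ from $\hat d$, from $\hat l$ and from the phonons are, in that order,
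\begin{subequations}
\begin{align}
&g^\dagger\big[1+\rmi G+C^2\e^{\rmi\psi}(1-\rmi G)\big]\rmi G^\dagger g,\\
&-C^2(1-\eta)\e^{\rmi\psi}\,g^\dagger(1-\rmi G)\,\rmi G^\dagger g,\\
&-(1+\tau\e^{\rmi\psi})\,\epsilon^2\Phi\bar k_\s/2 .
\end{align}
\end{subequations}
Their sum is
\begin{align}
M={}&(1+\tau\e^{\rmi\psi})\big(\rmi g^\dagger G^\dagger g-\epsilon^2\Phi\bar k_\s/2\big)\notag\\
&-(1-\tau\e^{\rmi\psi})\norm{G^\dagger g}^2 .
\end{align}
By Eq.~\eqref{eq:Widentity}, $\rmi g^\dagger G^\dagger g-\epsilon^2\Phi\bar k_\s/2=\rmi\epsilon^2\Phi\bar\W/2$, which gives $M$ in Eqs.~\eqref{eq:moments}. Finally, $p>0$ because the imaginary part of $h^\dagger\alpha R\alpha h$ is $(\alpha h)^\dagger R''(\alpha h)>0$.

\subsection{Excess photon number}

Set $\eta=1$, $\psi=\pi$ and $C=\e^{-\zeta}$. Then $\Sigma=-\rmi\sigma$, $D=2G$ and $S^2/(2C)=\sinh\zeta$, so that
\begin{align}
\F&=-\rmi S\sigma+\frac{2C}{S}G\,\big(\E\sigma\sinh\zeta+\e^{-\zeta}\big)\notag\\
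&=-\rmi S\sigma+\frac{2C}{S}G\,\Z^{-1}.
\end{align}
We have $f^\dagger=(2C/S)g^\dagger G$, $\Z\q=\q/C$ and $\Z\sigma\q=C\sigma\q$. Equation~\eqref{eq:b} therefore becomes
\begin{align}
\Z\hat b={}&f^\dagger\hat d-\rmi\Z\sigma\,g^\dagger(C\hat v_0+S\hat d)\notag\\
&+g^\dagger(\q\,\hat\xi_1+\rmi C\sigma\q\,\hat\xi_2).
\end{align}
The combination $C\hat v_0+S\hat d$ is a vacuum field. Optical creation operators enter $\hat B_\id$ and $\hat B_\s$ only through the off-diagonal entries of $\Z\sigma$, which have modulus $\sinh\zeta$. Using $k_\id+k_\s=2\W''$, we find exactly
\begin{equation}
\N=\epsilon^2\big[2\sinh^2\zeta+(1+C^2)\Phi\bar\W''\big].
\end{equation}
The normalization of the output mode gives
\begin{equation}
\epsilon^2=\frac{1}{1+2\Phi p\cot^2\kappa}\le\frac{\e^{2\zeta}-1}{2\Phi p}.
\end{equation}
Since $(1+\e^{-2\zeta})(\e^{2\zeta}-1)=2\sinh2\zeta$, this proves Eq.~\eqref{eq:excess}.

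\end{document}
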